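\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\setlist[enumerate]{itemsep=2mm, topsep=1mm}

\title[Bergman kernel and metric at exponentially flat points]{Asymptotics of the Bergman kernel and metric at exponentially flat points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jaiswal's theorem on the nontangential limits of the Bergman kernel, metric and holomorphic sectional curvature at an exponentially flat boundary point of a bounded pseudoconvex domain. A fractional linear scaling sends a fixed piece of the domain into the product of a disc and a ball, and the images exhaust this product. One unweighted $\dbar$-estimate then shows that the scaled kernels converge with all their derivatives.
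\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The purpose of this article is to give a simple proof of a theorem of Jaiswal \cite{J23} on the Bergman kernel and metric near boundary points of infinite type, such as the origin on the hypersurface $\Re z_1+e^{-1/|z'|^2}=0$. We write $z=(z_1,z')\in\C\times\C^n$, where $n\geq 1$.

\begin{defn}[\cite{J23}]\label{flat}
A domain $D\subset\C^{n+1}$ has an \emph{exponentially flat} boundary point at $0$ if, for some ball $U$ centred at $0$,
\begin{equation}\label{rho}
D\cap U=\{z\in U:\rho(z)<0\},\qquad \rho(z)=\Re z_1+\phi\big(|z'|^2\big),
\end{equation}
where $\phi\in C^\infty(\mathbb{R})$ is such that
\begin{enumerate}
\item $\phi=0$ on $(-\infty,0]$,
\item all derivatives of $\phi$ vanish at $0$,
\item $\phi''>0$ on $(0,\infty)$,
\item $-1/\log\phi$ extends smoothly to $0$, with a zero of finite order there, and
\item as $x\to0^+$, the ratio $\phi(\theta x)/\phi(x)$ tends to $0$ if $0<\theta<1$, and to $\infty$ if $\theta>1$.
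\end{enumerate}
\end{defn}

For $\alpha,N>0$, an \emph{$(\alpha,N)$-cone type stream} approaching $0$ is a smooth curve $q:(0,\epsilon_0)\to D$ such that $q(t)\to0$ as $t\to0^+$ and
\begin{equation}\label{cone}
\Re q_1(t)<-\alpha|q'(t)|^N.
\end{equation}
Here $q=(q_1,q')$; the prime is not a derivative. For small $t$, let $p(t)$ be the point of $bD$ nearest to $q(t)$, and put $d(t)=|q(t)-p(t)|$. Each $\xi\in\C^{n+1}$ splits orthogonally as $\xi_{N,t}+\xi_{T,t}$, with $\xi_{T,t}$ in the complex tangent space $T^{\C}_{p(t)}(bD)$ and $\xi_{N,t}$ normal to it. The tangential distance is
\[
d^*(t)=\min\{x>0: q(t)+xv(t)\in bD\},
\]
where $v(t)$ is a unit vector in $T^{\C}_{p(t)}(bD)$. We allow any choice of $v(t)$. This includes the direction that minimizes the distance, and the radial direction used in \cite[Section 3]{J23}.

Let $\kappa_D$, $B_D$ and $H_D$ be the Bergman kernel on the diagonal, the Bergman metric, and its holomorphic sectional curvature. Let $\mathbb{D}$ be the unit disc and $\mathbb{B}^n$ the unit ball of $\C^n$. We prove the following, which is the main theorem of \cite{J23}.

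\begin{thm}[Jaiswal]\label{main}
Suppose that $0$ is an exponentially flat boundary point of a smooth bounded pseudoconvex domain $D\subset\C^{n+1}$, and that $q$ is an $(\alpha,N)$-cone type stream approaching $0$. For every $\xi\in\C^{n+1}\setminus\{0\}$,
\begin{enumerate}[itemsep=4mm]
\item $\displaystyle\lim_{t\to0^+}\frac{\kappa_D(q(t))}{d(t)^{-2}d^*(t)^{-2n}}=\frac{1}{4\pi\operatorname{vol}(\mathbb{B}^n)}$,
\item $\displaystyle\lim_{t\to0^+}\frac{B_D(q(t);\xi)}{\sqrt{|\xi_{N,t}|^2/(2d(t)^2)+(n+1)|\xi_{T,t}|^2/d^*(t)^2}}=1$, and
\item $\displaystyle\lim_{t\to0^+}H_D(q(t);\xi)\left(\frac{2|\xi_{N,t}/2d(t)|^4+(n+1)|\xi_{T,t}/d^*(t)|^4}{\big(2|\xi_{N,t}/2d(t)|^2+(n+1)|\xi_{T,t}/d^*(t)|^2\big)^2}\right)^{-1}=-2$.
\end{enumerate}
\end{thm}

The proof in \cite{J23} uses a linear dilation followed by a Cayley transform in $z_1$, with limit domain $P=\mathbb{D}\times\mathbb{B}^n$. Under these maps the images of $D\cap U$ do not remain in any bounded set, and $D$ is truncated at the shrinking depth $d(t)^{1/(1+\epsilon)^2}$. Three extremal integrals must then be localized to the truncated pieces. This takes cut-off functions and powers of a peak function, both depending on $t$, as well as a singular weight in H\"ormander's theorem. The same scheme is used in the later extensions to other invariants \cite{J24}, to unbounded domains \cite{J26}, and, by Shimogai \cite{S26}, to decoupled domains.

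Our observation is that one extra factor in the scaling, read off from a tangent line to the graph of $x\mapsto\phi(x^2)$, puts all of $D\cap U$ \emph{inside} $P$. Functions on $P$ can then be transplanted to $D\cap U$, where their mass concentrates at $0$, and one fixed cut-off function suffices. There is no truncation, peak function or singular weight. Only the kernel on the diagonal has to be estimated, since the metric and the curvature follow by differentiation. Apart from elementary facts about holomorphic functions and the Bergman kernel, the only result we quote is the $L^2$ solvability of $\dbar$ on bounded pseudoconvex domains.

Boundary limits of this kind were obtained at strongly pseudoconvex points by H\"ormander \cite{H65} for the kernel, Diederich \cite{D70} for the metric, and Klembeck \cite{K78} for the curvature. The approach through scaling and stability of the kernel appears in Kim and Yu \cite{KY96}, and in Boas, Straube and Yu \cite{BSY95}, who treat a large class of points of finite type. Kim and Lee \cite{KL02} applied scaling to exponentially flat points in $\C^2$; see \cite[Section 4]{J23} for an objection to their argument. Upper and lower bounds near points of infinite type are due to Bharali \cite{B10,B20}.

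Several ingredients of our proof come from this literature. The model $P$ and the normal and tangential scales are those of \cite{KL02,J23}. Cutting off an extremal function and correcting it by a solution of $\dbar$ is H\"ormander's method \cite[Section 3.5]{H65}, and the normal family argument is the usual one in convergence theorems of Ramadanov type \cite{R67}. The extra factor is a form of the classical projective map from a cone to a cylinder.

Section \ref{Prelim} lists the standard facts that we need. Section \ref{Results} contains the proof of Theorem \ref{main}, and Section \ref{Example} illustrates the scaling in an example.

\section{Preliminaries}\label{Prelim}

For a bounded domain $\Omega\subset\C^{n+1}$, let $A^2(\Omega)$ be the space of square integrable holomorphic functions on $\Omega$, and let $K_\Omega(z,w)$ be its reproducing kernel. The function $\kappa_\Omega(z)=K_\Omega(z,z)$ satisfies $|K_\Omega(z,w)|^2\leq\kappa_\Omega(z)\kappa_\Omega(w)$ and
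\begin{equation}\label{extremal}
\kappa_\Omega(z)=\max\big\{|f(z)|^2: f\in A^2(\Omega),\ \norm{f}_{L^2(\Omega)}\leq1\big\}.
\end{equation}
In particular $\kappa_\Omega$ decreases as $\Omega$ grows. If $G$ is a biholomorphism defined on $\Omega$, with complex Jacobian matrix $dG$, then $\kappa_\Omega=|\det dG|^2\,\kappa_{G(\Omega)}\circ G$.

With $g_{j\bar k}=\partial_j\partial_{\bar k}\log\kappa_\Omega$, the metric and its holomorphic sectional curvature are
\[
B_\Omega(z;\xi)^2=\sum g_{j\bar k}\,\xi_j\bar\xi_k,\qquad
H_\Omega(z;\xi)=B_\Omega(z;\xi)^{-4}\sum R_{\bar hjk\bar l}\,\bar\xi_h\xi_j\xi_k\bar\xi_l,
\]
where $R_{\bar hjk\bar l}=-\partial_k\partial_{\bar l}\,g_{j\bar h}+\sum g^{\nu\bar\mu}\,\partial_kg_{j\bar\mu}\,\partial_{\bar l}\,g_{\nu\bar h}$. As for any K\"ahler metric, both can be computed in any holomorphic coordinates and from any local potential.

\begin{lem}\label{model}
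For $P=\mathbb{D}\times\mathbb{B}^n$ and $X\neq0$, we have $\kappa_P(0)=1/(\pi\operatorname{vol}(\mathbb{B}^n))$, $B_P(0;X)=b(|X_1|,|X'|)$ and $H_P(0;X)=h(|X_1|,|X'|)$, where
\[
b(x,y)=\sqrt{2x^2+(n+1)y^2},\qquad h(x,y)=-2\,\frac{2x^4+(n+1)y^4}{b(x,y)^4}.
\]
\end{lem}

\begin{proof}
Multiplying the kernels of the disc and the ball gives
\[
\kappa_P(\zeta)=\frac{1}{\pi\operatorname{vol}(\mathbb{B}^n)}\,(1-|\zeta_1|^2)^{-2}(1-|\zeta'|^2)^{-n-1}.
\]
Therefore
\[
\log\frac{\kappa_P(\zeta)}{\kappa_P(0)}=2|\zeta_1|^2+(n+1)|\zeta'|^2+\tfrac12\big(2|\zeta_1|^4+(n+1)|\zeta'|^4\big)+O(|\zeta|^6).
\]
The quadratic part gives $b$. There is no cubic part, so the curvature sum at $0$ is $-4$ times the quartic part evaluated at $X$. This gives $h$.
\end{proof}

The next statement is \cite[Theorem 4.4.2]{H90} with weight zero, on a bounded domain.

\begin{thm}[H\"ormander]\label{Hormander}
For a bounded pseudoconvex domain $D$ there is a constant $C_D$ with the following property. If $\beta$ is a $\dbar$-closed $(0,1)$-form with coefficients in $L^2(D)$, then $\dbar u=\beta$ has a solution with $\norm{u}_{L^2(D)}\leq C_D\norm{\beta}_{L^2(D)}$.
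\end{thm}

\section{Main Results}\label{Results}

Let $D$ and $q$ be as in Theorem \ref{main}. Throughout, $t$ is small and limits are taken as $t\to0^+$, unless stated otherwise. We often omit $t$ from the notation.

Put $\psi(x)=\phi(x^2)$ for $x\geq0$, so that $\rho(z)=\Re z_1+\psi(|z'|)$. By Definition \ref{flat}, $\psi$ is convex, $\psi(0)=0$, and $\psi'>0$ on $(0,\infty)$. Moreover, as $x\to0^+$,
\begin{gather}
\psi(x)+\psi'(x)=O(x^k)\quad\text{for every }k,\label{vanish}\\
\frac{\psi(\theta x)}{\psi(x)}\to0\quad\text{if }0<\theta<1,\qquad
\frac{\psi(\theta x)}{\psi(x)}\to\infty\quad\text{if }\theta>1.\label{rapid}
\end{gather}
Define positive numbers $s$, $r$ and $\eta$, depending on $t$, by
\[
s=-\Re q_1,\qquad \psi(r)=s,\qquad \eta=\frac{s}{r\psi'(r)}.
\]
Then $s\to0$ and $r\to0$. Our scaling map, written in the direction from $P$ to $\C^{n+1}$, is
\begin{equation}\label{G}
G_t(\zeta)=\big(i\Im q_1+sw,\ r(1-\eta w)\,\zeta'\big),\qquad w=\frac{\zeta_1-1}{\zeta_1+1}.
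\end{equation}
The extra factor mentioned in the introduction is $1-\eta w$. Since $\zeta_1\mapsto w$ maps $\mathbb{D}$ conformally onto the left half-plane, where $1-\eta w\neq0$, the map $G_t$ is a biholomorphism from $P$ onto
\begin{equation}\label{image}
G_t(P)=\big\{(i\Im q_1+sw,\,z'):\ \Re w<0,\ |z'|<r|1-\eta w|\big\}.
\end{equation}

We first compare $s$ and $r$ with the distances in the theorem.

\begin{lem}\label{distances}
We have $|q'|/r\to0$, $d/s\to1$ and $d^*/r\to1$. The outer unit normal to $bD$ at $p$ is $\nu=e_1+o(s)$, where $e_1=(1,0,\dots,0)$.
\end{lem}

\begin{proof}
By \eqref{cone}, $|q'|=O(s^{1/N})$. By \eqref{vanish}, $s=O(r^k)$ for every $k$. Hence $|q'|=o(r)$.

The point $q+(s-\psi(|q'|))e_1$ lies on $bD$, so $d\leq s$. Thus $|p'|\leq|q'|+s$ is bounded by a positive power of $s$, and \eqref{vanish} shows that $\psi(|p'|)$ and $\psi'(|p'|)$ are $o(s)$. It follows that
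\[
s\geq d\geq\Re(p_1-q_1)=s-\psi(|p'|)=s-o(s),\qquad |\nabla\rho(p)-e_1|=\psi'(|p'|)=o(s).
\]
This proves the assertions about $d$ and $\nu$.

The unit vector $v$ is complex orthogonal to $\nu$, so $v_1=o(s)$ and $|v'|\to1$. Therefore
\[
\rho(q+xrv)=-s+o(s)+\psi\big((x+o(1))r\big)\quad\text{uniformly for }0\leq x\leq2.
\]
Fix $\delta\in(0,1)$. By \eqref{rapid}, for small $t$ this expression is negative when $0\leq x\leq1-\delta$ and positive when $x=1+\delta$. Hence $|d^*/r-1|\leq\delta$.
\end{proof}

The next lemma says that the domains $G_t^{-1}(D\cap U)$ exhaust $P$ from inside.

\begin{lem}\label{scaling}
We have $\eta\to0$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $D\cap U\subset G_t(P)$.
\item If $L\subset P$ is compact, then $G_t\to0$ uniformly on $L$, and $G_t(L)\subset D\cap U$ for small $t$.
\end{enumerate}
\end{lem}

\begin{proof}
The graph of $\psi$ lies above its tangent line at $r$. After division by $s$, this reads
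\begin{equation}\label{tangent}
\frac{\psi(x)}{s}\geq1+\frac1\eta\Big(\frac xr-1\Big),\qquad x\geq0.
\end{equation}
Taking $x=\theta r$ with $0<\theta<1$ gives $\eta\,\big(1-\psi(\theta r)/\psi(r)\big)\leq1-\theta$. By \eqref{rapid}, $\limsup\eta\leq1-\theta$. As $\theta$ is arbitrary, $\eta\to0$.

(a) If $(i\Im q_1+sw,z')\in D\cap U$, then $-\Re w>\psi(|z'|)/s\geq0$. So \eqref{tangent} with $x=|z'|$ gives
\[
|z'|<r(1-\eta\Re w)\leq r|1-\eta w|,
\]
and the point belongs to the set \eqref{image}.

(b) On $L$ the function $w$ is bounded, so $G_t\to0$ and $1-\eta w\to1$ uniformly. Hence there are $c>0$ and $\theta\in(0,1)$ such that $\Re w\leq-c$ and $|1-\eta w||\zeta'|\leq\theta$ on $L$ for small $t$. By \eqref{rapid},
\[
\rho\circ G_t\leq-cs+\psi(\theta r)=-cs+o(s)<0\quad\text{on }L.\qedhere
\]
\end{proof}

Put $J_t=\det dG_t$ and pull back the Bergman kernel of the whole domain $D$:
\[
K_t(\zeta,\omega)=J_t(\zeta)\,K_D\big(G_t(\zeta),G_t(\omega)\big)\,\overline{J_t(\omega)},\qquad \kappa_t(\zeta)=K_t(\zeta,\zeta).
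\]
By Lemma \ref{scaling}(b), $K_t$ is defined on any given compact subset of $P\times P$ once $t$ is small.

\begin{lem}\label{kernel}
The functions $\kappa_t$ converge to $\kappa_P$, with all derivatives, uniformly on compact subsets of $P$.
\end{lem}

\begin{proof}
\emph{Upper bound.} Let $0<\lambda<1$. For small $t$ we have $G_t(\lambda P)\subset D$, so monotonicity and the transformation rule give
\begin{equation}\label{upper}
\kappa_t(a)\leq\kappa_{\lambda P}(a)=\lambda^{-2n-2}\kappa_P(a/\lambda)\quad\text{for all }a\in\lambda P.
\end{equation}
Letting $t\to0^+$ and then $\lambda\to1$, we get $\limsup\kappa_t(a)\leq\kappa_P(a)$ for each $a\in P$.

\smallskip
\emph{Lower bound.} Fix $a\in P$, and take $f\in A^2(P)$ of norm $1$ with $|f(a)|^2=\kappa_P(a)$. The equation $J_t\cdot(f_t\circ G_t)=f$ defines a holomorphic function $f_t$ on $G_t(P)$ of $L^2$ norm $1$. Fix $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. By Lemma \ref{scaling}(a), $f_t$ is defined on all of $D\cap U$. So $\chi f_t$ extends by zero to a smooth function on $D$, and
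\[
\int_D|\dbar(\chi f_t)|^2\,\mathrm{d}V\leq\int_{G_t(P)}|f_t|^2\,|\dbar\chi|^2\,\mathrm{d}V
=\int_P|f(\zeta)|^2\,\big|(\dbar\chi)(G_t(\zeta))\big|^2\,\mathrm{d}V(\zeta).
\]
The last integral tends to $0$ by dominated convergence, because $G_t\to0$ pointwise and $\dbar\chi$ vanishes near $0$. Theorem \ref{Hormander} yields $u_t$ with $\dbar u_t=\dbar(\chi f_t)$ and $\norm{u_t}_{L^2(D)}\to0$. Thus
\[
F_t=\chi f_t-u_t\in A^2(D),\qquad\norm{F_t}_{L^2(D)}\leq1+o(1).
\]
Fix $\lambda<1$ with $a\in\lambda P$. For small $t$, the set $G_t(\lambda P)$ lies in $D$ and $\chi=1$ on it. On $\lambda P$, the holomorphic function $f-J_t\cdot(F_t\circ G_t)$ then equals $J_t\cdot(u_t\circ G_t)$, whose norm in $L^2(\lambda P)$ is at most $\norm{u_t}_{L^2(D)}$. Its value at $a$ therefore tends to $0$. By \eqref{extremal},
\[
\kappa_t(a)\geq\frac{|J_t(a)F_t(G_t(a))|^2}{\norm{F_t}^2_{L^2(D)}}\geq|f(a)|^2-o(1)=\kappa_P(a)-o(1).
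\]
We have proved that $\kappa_t\to\kappa_P$ pointwise on $P$.

\smallskip
\emph{Derivatives.} The functions $K_t$ are holomorphic in $(\zeta,\bar\omega)$. By \eqref{upper} and the inequality $|K_t(\zeta,\omega)|^2\leq\kappa_t(\zeta)\kappa_t(\omega)$, they are uniformly bounded on each compact subset of $P\times P$ for small $t$. By Montel's theorem, every sequence $t_j\to0^+$ has a subsequence along which $K_t$ converges locally uniformly. The limit agrees with $K_P$ on the diagonal. It therefore equals $K_P$, since the Taylor coefficients at $(0,0)$ of a holomorphic function of $(\zeta,\bar\omega)$ are determined by its values on the diagonal. Hence $K_t\to K_P$ locally uniformly, and Cauchy's estimates give the convergence of all derivatives.
\end{proof}

It remains to evaluate at the point that corresponds to $q$.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{G}, $q=G_t(a_t)$, where $a_t=\big(0,\,q'/(r(1+\eta))\big)$. Lemma \ref{distances} gives $a_t\to0$. At $\zeta_1=0$ we have $w=-1$ and $dw/d\zeta_1=2$, so
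\begin{equation}\label{dG}
dG_t(a_t)X=\Big(2sX_1,\ r\big((1+\eta)X'-2\eta X_1a_t'\big)\Big),\qquad J_t(a_t)=2sr^n(1+\eta)^n.
\end{equation}
By Lemmas \ref{kernel} and \ref{model},
\[
4s^2r^{2n}(1+\eta)^{2n}\kappa_D(q)=\kappa_t(a_t)\to\kappa_P(0)=\frac{1}{\pi\operatorname{vol}(\mathbb{B}^n)}.
\]
Since $\eta\to0$, $d/s\to1$ and $d^*/r\to1$, this is (1).

As $\log|J_t|^2$ is pluriharmonic, $\log\kappa_t$ is a potential for the pull-back under $G_t$ of the Bergman metric of $D$. By Lemma \ref{kernel}, the metric and curvature tensors of this pull-back at $a_t$ converge to those of $P$ at $0$. Define $X=X(t)$ by $dG_t(a_t)X=\xi$. The functions $b$ and $h$ of Lemma \ref{model} are continuous and nowhere zero on $\mathbb{R}^2\setminus\{0\}$, and are positively homogeneous of degrees $1$ and $0$. Evaluating the tensors on $X/|X|$ therefore gives
\begin{equation}\label{limits}
\frac{B_D(q;\xi)}{b(|X_1|,|X'|)}\to1,\qquad\frac{H_D(q;\xi)}{h(|X_1|,|X'|)}\to1.
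\end{equation}

By \eqref{dG}, $\xi_1/2s=X_1$ and $\xi'/r=X'+o(|X|)$; in particular $|\xi|=O(|X|)$. Since $\nu=e_1+o(s)$, the vectors $\xi_{N,t}=\langle\xi,\nu\rangle\nu$ and $\xi_{T,t}$ differ from $(\xi_1,0)$ and $(0,\xi')$ by $o(s|X|)$. Using Lemma \ref{distances} and $s=o(r)$, we obtain
\[
\Big(\frac{|\xi_{N,t}|}{2d},\ \frac{|\xi_{T,t}|}{d^*}\Big)=(|X_1|,|X'|)+o(|X|).
\]
By the same properties of $b$ and $h$, we may replace $(|X_1|,|X'|)$ in \eqref{limits} by the pair on the left. The resulting limits are (2) and (3).
\end{proof}

\begin{rem}
The error terms above are independent of $\xi$, so the limits (2) and (3) are uniform in $\xi\neq0$. Condition (4) of Definition \ref{flat} was never used, and after shrinking $U$ the convexity of $\phi$ is needed only near $0$. The theorem thus also holds when $\phi(x)=\exp(-(\log x)^2)$ or $\phi(x)=\exp(-e^{1/x})$ for small $x>0$, although condition (4) fails for both.
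\end{rem}

\section{An Example}\label{Example}

The role of the factor $1-\eta w$ is visible in the example of \cite[Section 4]{J23}. Take $n=1$, $\phi(x)=e^{-1/x}$ for small $x>0$, and $q(t)=(-t,0)$. Then
\[
s=t,\qquad r=\frac{1}{\sqrt{\log(1/t)}},\qquad\eta=\frac{1}{2\log(1/t)}.
\]
The point $(-\sqrt t,\sqrt2\,r)$ lies on $bD$, and the linear dilation $(z_1/t,z_2/r)$ sends its second coordinate to $\sqrt2$. So even the part of $D\cap U$ where $\Re z_1>-\sqrt t$ overshoots the unit disc in the second variable by a fixed factor. Under $G_t^{-1}$, the second coordinate of the same point is
\[
\frac{\sqrt2}{1+\eta/\sqrt t},
\]
which tends to $0$. The factor $1-\eta w$ tends to $1$ on bounded sets of $w$, so it leaves the limit domain unchanged. It is large at the points far from $q(t)$, and draws them into $P$.

\begin{thebibliography}{99}

\bibitem{B10} G. Bharali, \emph{On the growth of the Bergman kernel near an infinite-type point}, Math. Ann. \textbf{347} (2010); arXiv:0708.2894.

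\bibitem{B20} G. Bharali, \emph{On the growth of the Bergman metric near a point of infinite type}, J. Geom. Anal. \textbf{30} (2020); arXiv:1904.02584.

\bibitem{BSY95} H. P. Boas, E. J. Straube and J. Yu, \emph{Boundary limits of the Bergman kernel and metric}, Michigan Math. J. \textbf{42} (1995), 449--461.

\bibitem{D70} K. Diederich, \emph{Das Randverhalten der Bergmanschen Kernfunktion und Metrik in streng pseudo-konvexen Gebieten}, Math. Ann. \textbf{187} (1970), 9--36.

\bibitem{H65} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{H90} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{J23} R. S. Jaiswal, \emph{Asymptotic behaviour of the Bergman kernel and metric}, arXiv:2311.01097 (2023).

\bibitem{J24} R. S. Jaiswal, \emph{Asymptotic behaviour of the Bergman invariant and Kobayashi metric on exponentially flat infinite type domains}, arXiv:2403.17020 (2024).

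\bibitem{J26} R. S. Jaiswal, \emph{On the Bergman metric near exponentially flat infinite type boundary points}, arXiv:2607.24444 (2026).

\bibitem{KL02} K.-T. Kim and S. Lee, \emph{Asymptotic behavior of the Bergman kernel and associated invariants in certain infinite type pseudoconvex domains}, Forum Math. \textbf{14} (2002), 775--795.

\bibitem{KY96} K.-T. Kim and J. Yu, \emph{Boundary behavior of the Bergman curvature in strictly pseudoconvex polyhedral domains}, Pacific J. Math. \textbf{176} (1996), 141--163.

\bibitem{K78} P. F. Klembeck, \emph{K\"ahler metrics of negative curvature, the Bergmann metric near the boundary, and the Kobayashi metric on smooth bounded strictly pseudoconvex sets}, Indiana Univ. Math. J. \textbf{27} (1978), 275--282.

\bibitem{R67} I. Ramadanov, \emph{Sur une propri\'et\'e de la fonction de Bergman}, C. R. Acad. Bulgare Sci. \textbf{20} (1967), 759--762.

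\bibitem{S26} R. Shimogai, \emph{Boundary limits of the Bergman kernel and metric on generally decoupled domains of infinite type}, arXiv:2611.23976 (2026).

\end{thebibliography}

\end{document}
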